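\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vect}{{\rm vect}\;}
\newcommand{\svect}{\underline{\rm vect}\;}
\newcommand{\id}{{\rm id}}
\newcommand{\per}[1]{\langle #1\rangle}

\begin{document}
\title{A recollement of vector bundles by reindexing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of X.W. Chen: for $1\leq r'\leq r$, the stable category of vector bundles on a weighted projective line of weight type $(p,q,r)$ is a recollement of those of weight types $(p,q,r')$ and $(p,q,r-r'+1)$. When vector bundles are viewed as periodic chains of free modules, all six functors merely reindex the chain. The adjunctions then come from inequalities between integers, and the remaining axiom comes from one termwise split exact sequence.
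\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. For positive integers $p,q,r$, we write $\X(p,q,r)$ for the Geigle--Lenzing weighted projective line with these three weights \cite{GL87}. A short exact sequence of vector bundles on it is \emph{distinguished} if it stays exact under ${\rm Hom}(\mathcal{L},-)$ for every line bundle $\mathcal{L}$. By the work of Kussin, Lenzing and Meltzer \cite{KLM}, these sequences make $\vect\X(p,q,r)$ a Frobenius category, whose indecomposable projective-injective objects are the line bundles. Factoring out the line bundles gives a triangulated category $\svect\X(p,q,r)$.

Chen \cite{Ch12} showed that these categories, for varying $r$, are linked by explicit recollements. His proof passes to graded singularity categories by Buchweitz's theorem \cite{Buc}. It then uses that the coordinate algebra is an isolated singularity, so that the simple modules generate the singularity category \cite{KMV}, and it computes the functors on the simple modules. Weng \cite{We} carries this approach over to Brieskorn--Pham singularities. Ruan \cite{Ru} interprets the functors by means of Lenzing's $p$-cycles \cite{Le} and extends the recollement to a ladder. A recollement of the same shape can also be extracted from the tilting theorem of \cite{KLM}. Finally, Sun and Zhang \cite{SZ} obtain an ungraded analogue for $n$-fold module factorizations, which they treat as modules over a matrix ring.

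Our purpose is to give an elementary proof of Chen's theorem.

\vskip 5pt

\noindent {\bf Theorem.} \emph{For all positive integers $p,q,r,r'$ with $r'\leq r$, there is a recollement of triangulated categories
\[\xymatrixcolsep{1.6pc}\xymatrix{
\svect\X(p,q,r')\;\ar[rr] &&\;\svect\X(p,q,r)\;\ar[rr]\ar@<1.2ex>[ll]\ar@<-1.2ex>[ll] &&\;\svect\X(p,q,r-r'+1).\ar@<1.2ex>[ll]\ar@<-1.2ex>[ll]
}\]}

\vskip 5pt

The precise statement is Theorem \ref{thm:main}, and Proposition \ref{prop:same} shows that its six functors are exactly those of \cite[Theorem 5.2]{Ch12}. A vector bundle amounts to a periodic chain $\cdots\rightarrow N^n\rightarrow N^{n+1}\rightarrow\cdots$ of graded free $k[x,y]$-modules, and each of the six functors reindexes the chain. The main difficulty is to show that the kernel of the quotient functor lies in the image of the embedding. With $d=r-r'$, it is settled by the sequences
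\begin{equation}\label{equ:intro}
0\longrightarrow N^{\min(n,d)}\longrightarrow N^n\oplus N^d\longrightarrow N^{\max(n,d)}\longrightarrow 0,\qquad 0\leq n<r,
\end{equation}
which are exact for a trivial reason. The argument takes place in the Frobenius categories themselves. It needs no derived or singularity category, no generation theorem, no tilting object and no calculation with homotopies. Apart from textbook facts, we quote only the standard description of vector bundles as Cohen--Macaulay modules (Proposition \ref{prop:GL}).

The description by chains is not ours: it is a graded form of $p$-cycles \cite{Le} and of matrix factorizations with several factors \cite{Tr}; see \cite{LS} for the relation to root stacks. The functors go back to \cite[Section 9]{GL91} and \cite{Ch12}. Reindexings that delete or repeat one term, and the adjunctions between them, appear in \cite{Ru} and \cite{SZ}, which are the works closest to this one. Our periodic maps are the morphisms of the paracyclic category; compare the cyclic formalism in \cite{DK}. What we offer is the reduction of the theorem to arbitrary reindexings and the Mayer--Vietoris sequence (\ref{equ:intro}). Our comparison with \cite{Ru, SZ} concerns their statements and constructions. We have not checked whether a similar sequence occurs in the last steps of their proofs, and we claim no priority for it.

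Section 2 fixes the conventions on recollements. In Section 3 we describe graded modules over the homogeneous coordinate algebras as chains. The reindexing functors are studied in Section 4, and the theorem is proved in Section 5.

\section{Adjoint functors and recollements}

Following \cite{BBD}, we call a diagram of triangle functors
\[\xymatrix{
\T'\;\ar[rr]|-{i}&&\;\T\;\ar[rr]|-{j}\ar@<1.2ex>[ll]^-{i_\rho}\ar@<-1.2ex>[ll]_-{i_\lambda}&&\;\T''\ar@<1.2ex>[ll]^-{j_\rho}\ar@<-1.2ex>[ll]_-{j_\lambda}
}\]
a \emph{recollement} if it has three properties:
\begin{enumerate}
\item[(R1)] $i_\lambda$ and $j_\lambda$ are left adjoint, and $i_\rho$ and $j_\rho$ are right adjoint, to $i$ and $j$, respectively;
\item[(R2)] each of $i$, $j_\lambda$, $j_\rho$ is fully faithful;
\item[(R3)] the essential image ${\rm Im}\; i$ coincides with the kernel ${\rm Ker}\; j$.
\end{enumerate}
A standard consequence is that $j$ induces a triangle equivalence $\T/{\rm Im}\; i\simeq\T''$.

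An object of a Frobenius category becomes zero in the stable category exactly when it is projective. An exact functor between Frobenius categories that preserves projective objects induces a triangle functor between the stable categories \cite[Chapter I, Section 2]{Ha}. We denote both functors by the same symbol.

\begin{lem}\label{lem:stable}
Let $(F,G)$ be an adjoint pair of exact functors between Frobenius categories, both preserving projective objects. Then $(F,G)$ is an adjoint pair on the stable categories. If the unit (resp., counit) is invertible, then $F$ (resp., $G$) is fully faithful on the stable categories.
\end{lem}

\begin{proof}
The unit and the counit pass to the stable categories. There they still satisfy the triangle identities, and they remain invertible if they were so before.
\end{proof}

\section{Homogeneous coordinate algebras}

We fix $p$, $q$ and the three marked points, and let the third weight $a\geq 1$ vary. Let $H$ be the abelian group generated by $\vec{x},\vec{y}$ with the relation $p\vec{x}=q\vec{y}=:\vec{c}$. Grade $R=k[x,y]$ by $H$, with $\deg x=\vec{x}$ and $\deg y=\vec{y}$. The homogeneous coordinate algebra of $\X(p,q,a)$ and its grading group are
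\[S_a=R[z]/(z^a-f),\qquad L_a=(H\oplus\Z\vec{z}\,)/\Z(a\vec{z}-\vec{c}\,),\qquad \deg z=\vec{z}.\]
Here $f$ is a linear combination of $x^p$ and $y^q$, given by the coordinates of the marked points and independent of $a$. Each element of $L_a$ is uniquely of the form $\vec{h}+n\vec{z}$ with $\vec{h}\in H$ and $0\leq n<a$. Note that $S_1=R$ and $L_1=H$.

For an $L_a$-graded $S_a$-module $M$ and $n\in\Z$, let $M^n$ be the $H$-graded $R$-module with $(M^n)_{\vec{h}}=M_{\vec{h}+n\vec{z}}$. Multiplication by $z$ gives a chain
\[\cdots\longrightarrow M^{n-1}\longrightarrow M^n\longrightarrow M^{n+1}\longrightarrow\cdots\]
of $H$-graded $R$-modules. For $m\leq n$ we call the composite $M^m\rightarrow M^n$ a \emph{transition map}; for $m=n$ it is the identity. The relations $a\vec{z}=\vec{c}$ and $z^a=f$ say precisely the following:
\begin{enumerate}
\item[(C1)] $M^{n+a}=M^n(\vec{c}\,)$ for all $n$, and the maps of the chain are periodic in the same sense;
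\item[(C2)] the transition map $M^n\rightarrow M^{n+a}=M^n(\vec{c}\,)$ is multiplication by $f$.
\end{enumerate}
We therefore identify graded $S_a$-modules with chains satisfying (C1) and (C2). Morphisms are periodic morphisms of chains, and exactness is tested termwise. The degree shift is given by $M(\vec{h}+s\vec{z}\,)^n=M^{n+s}(\vec{h})$.

Let $\C_a$ be the category of finitely generated graded maximal Cohen--Macaulay $S_a$-modules, that is, of those of depth two together with the zero module. Its exact structure is given by the short exact sequences of modules with terms in $\C_a$.

\begin{lem}\label{lem:CM}
A chain $M$ lies in $\C_a$ if and only if every $M^n$ is a finitely generated graded free $R$-module.
\end{lem}

\begin{proof}
As an $R$-module, $M=M^0\oplus\cdots\oplus M^{a-1}$. The algebra $S_a$ is finite over $R$, and the radical of $(x,y)S_a$ is $(x,y,z)$. So finite generation and depth may be tested over $R$. By the Auslander--Buchsbaum formula, a nonzero finitely generated graded $R$-module has depth two exactly when it is graded free.
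\end{proof}

The next result is the usual dictionary for a single weighted projective line. The equivalence is \cite[Theorem 5.1]{GL87}; see \cite[Chapter 5]{HIMO} for an arbitrary base field. The statements on the exact structure are those that define the triangulated category $\svect\X(p,q,a)$; see \cite{KLM}.

\begin{prop}\label{prop:GL}
Sheafification is an equivalence $\C_a\rightarrow\vect\X(p,q,a)$. Under it, degree shifts correspond to twists, short exact sequences to distinguished ones, and the modules $S_a(\vec{l}\,)$ to the line bundles. The category $\C_a$ is Frobenius, and its projective-injective objects are the finite direct sums of the modules $S_a(\vec{l}\,)$, $\vec{l}\in L_a$. \hfill $\square$
\end{prop}

From now on we identify $\svect\X(p,q,a)$ with the stable category of $\C_a$.

\section{Functors on graded modules}

A \emph{periodic map} $\alpha\colon\per{a}\rightarrow\per{b}$ is a nondecreasing map $\alpha\colon\Z\rightarrow\Z$ such that $\alpha(n+a)=\alpha(n)+b$ for all $n$. Periodic maps can be composed. An equality or inequality between two periodic maps $\per{a}\rightarrow\per{b}$ may be checked on any $a$ consecutive integers.

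For such a map $\alpha$ and $M\in\C_b$, define a chain $\alpha^*M$ by
\[(\alpha^*M)^n=M^{\alpha(n)},\]
its maps being the transition maps of $M$. It satisfies (C1) and (C2) with period $a$, because $\alpha(n+a)=\alpha(n)+b$. By Lemma \ref{lem:CM} we obtain an exact functor
\[\alpha^*\colon\C_b\longrightarrow\C_a,\]
which we call \emph{reindexing} along $\alpha$. Clearly $(\beta\alpha)^*=\alpha^*\beta^*$. If $\alpha\leq\alpha'$ pointwise, the transition maps $M^{\alpha(n)}\rightarrow M^{\alpha'(n)}$ form a natural transformation $\alpha^*\rightarrow\alpha'^*$.

\begin{lem}\label{lem:adjoint}
Let $\alpha\colon\per{a}\rightarrow\per{b}$ and $\beta\colon\per{b}\rightarrow\per{a}$ be periodic maps with $\id\leq\beta\alpha$ and $\alpha\beta\leq\id$. Then $(\beta^*,\alpha^*)$ is an adjoint pair. Its unit is the identity if $\beta\alpha=\id$, and its counit is the identity if $\alpha\beta=\id$.
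\end{lem}

\begin{proof}
The two inequalities give natural transformations ${\rm Id}\rightarrow\alpha^*\beta^*$ and $\beta^*\alpha^*\rightarrow{\rm Id}$. The composites in the triangle identities are, termwise,
\[M^{\alpha(n)}\rightarrow M^{\alpha\beta\alpha(n)}\rightarrow M^{\alpha(n)}\quad\mbox{and}\quad N^{\beta(m)}\rightarrow N^{\beta\alpha\beta(m)}\rightarrow N^{\beta(m)}.\]
Each is the transition map from an index to itself, hence the identity.
\end{proof}

\begin{lem}\label{lem:proj}
For a periodic map $\alpha\colon\per{a}\rightarrow\per{b}$, the following hold:
\begin{enumerate}
\item the functor $\alpha^*$ preserves projective objects;
\item if $\alpha$ is constant on $\{0,\dots,a-1\}$, then $\alpha^*M$ is projective for every $M\in\C_b$.
\end{enumerate}
\end{lem}

\begin{proof}
A periodic map $\per{a}\rightarrow\per{1}$ jumps exactly once in each period, so it is one of the maps $\pi_s(n)=\lfloor (n+s)/a\rfloor$, $s\in\Z$. Since $S_a=R\oplus Rz\oplus\cdots\oplus Rz^{a-1}$, the terms of index $0,\dots,a$ in the chain of $S_a$ are
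\[R\stackrel{1}\longrightarrow R\stackrel{1}\longrightarrow\cdots\stackrel{1}\longrightarrow R\stackrel{f}\longrightarrow R(\vec{c}\,).\]
Thus $S_a\simeq\pi_0^*R$, and so $S_a(\vec{h}+s\vec{z}\,)\simeq\pi_s^*(R(\vec{h}))$. Every object of $\C_1$ is a finite direct sum of modules $R(\vec{h})$. Hence, for every $a$, the projective objects of $\C_a$ are the finite direct sums of objects $\pi^*F$, with $\pi\colon\per{a}\rightarrow\per{1}$ periodic and $F\in\C_1$.

Now (1) follows from $\alpha^*\pi^*=(\pi\alpha)^*$ for $\pi\colon\per{b}\rightarrow\per{1}$. In (2) we have $\alpha=\iota\pi_0$, where $\iota\colon\per{1}\rightarrow\per{b}$ is given by $\iota(m)=\alpha(0)+bm$. So $\alpha^*M=\pi_0^*(\iota^*M)$ is projective.
\end{proof}

In particular, every reindexing induces a triangle functor between the stable categories of vector bundles.

\section{The main result}

Let $1\leq r'\leq r$, and put $d=r-r'$ and $r''=d+1$. We define six periodic maps by their values on one period:
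\[\begin{array}{lll}
\sigma\colon\per{r}\rightarrow\per{r'}, & \sigma(n)=\max(n-d,0), & 0\leq n<r;\\[2pt]
\sigma_\lambda\colon\per{r'}\rightarrow\per{r}, & \sigma_\lambda(m)=m+d, & 0\leq m<r';\\[2pt]
\sigma_\rho\colon\per{r'}\rightarrow\per{r}, & \sigma_\rho(m)=m+d, & 0<m\leq r';\\[2pt]
\tau\colon\per{r''}\rightarrow\per{r}, & \tau(m)=m, & 0\leq m\leq d;\\[2pt]
\tau_\lambda\colon\per{r}\rightarrow\per{r''}, & \tau_\lambda(n)=\min(n,d), & 0\leq n<r;\\[2pt]
\tau_\rho\colon\per{r}\rightarrow\per{r''}, & \tau_\rho(n)=\min(n,d+1), & 0\leq n<r.
\end{array}\]
Periodicity gives $\sigma(r)=r'$, $\sigma_\rho(0)=0$ and $\tau(d+1)=r$. Thus $\sigma^*$ inserts $d$ identity maps at the start of each period, while $\tau^*$ keeps the first $d$ maps of each period and composes the others.

\begin{thm}\label{thm:main}
The reindexing functors form a recollement of triangulated categories
\[\xymatrixcolsep{1.9pc}\xymatrix{
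\svect\X(p,q,r')\;\ar[rr]|-{\sigma^*} &&\;\svect\X(p,q,r)\;\ar[rr]|-{\tau^*}\ar@<1.5ex>[ll]^-{\sigma_\rho^*}\ar@<-1.5ex>[ll]_-{\sigma_\lambda^*} &&\;\svect\X(p,q,r'').\ar@<1.5ex>[ll]^-{\tau_\rho^*}\ar@<-1.5ex>[ll]_-{\tau_\lambda^*}
}\]
Consequently, $\tau^*$ induces a triangle equivalence $\svect\X(p,q,r)/{\rm Im}\;\sigma^*\simeq\svect\X(p,q,r'')$.
\end{thm}

\begin{proof}
From the definitions, $\sigma\sigma_\lambda=\id=\sigma\sigma_\rho$ and $\tau_\lambda\tau=\id=\tau_\rho\tau$. The composites in the other order are
\[\begin{array}{c|cccc}
 & \sigma_\lambda\sigma(n) & \sigma_\rho\sigma(n) & \tau\tau_\lambda(n) & \tau\tau_\rho(n)\\ \hline
0\leq n\leq d & d & 0 & n & n\\
d<n<r & n & n & d & r
\end{array}\]
so that $\sigma_\rho\sigma\leq\id\leq\sigma_\lambda\sigma$ and $\tau\tau_\lambda\leq\id\leq\tau\tau_\rho$. Apply Lemma \ref{lem:adjoint} with $(\alpha,\beta)$ equal to $(\sigma,\sigma_\lambda)$, $(\sigma_\rho,\sigma)$, $(\tau,\tau_\lambda)$ and $(\tau_\rho,\tau)$. By Lemmas \ref{lem:proj}(1) and \ref{lem:stable}, this gives (R1) and (R2).

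The map $\sigma\tau$ vanishes on $\{0,\dots,d\}$. By Lemma \ref{lem:proj}(2), the functor $\tau^*\sigma^*=(\sigma\tau)^*$ takes projective values. Hence ${\rm Im}\;\sigma^*\subseteq{\rm Ker}\;\tau^*$.

For the converse, let $\gamma\colon\per{r}\rightarrow\per{r}$ be the periodic map with constant value $d$ on $\{0,\dots,r-1\}$. The table shows that
\[\tau\tau_\lambda=\min(\id,\gamma)\quad\mbox{and}\quad\sigma_\lambda\sigma=\max(\id,\gamma).\]
For $N\in\C_r$, the transition maps therefore give a sequence in $\C_r$
\begin{equation}\label{equ:MV}
0\longrightarrow\tau_\lambda^*\tau^*N\longrightarrow N\oplus\gamma^*N\longrightarrow\sigma^*\sigma_\lambda^*N\longrightarrow 0,
\end{equation}
where the map $\gamma^*N\rightarrow\sigma^*\sigma_\lambda^*N$ is taken with a minus sign. At an index $0\leq n<r$ this is (\ref{equ:intro}). Let $t\colon A\rightarrow B$ be the transition map $N^{\min(n,d)}\rightarrow N^{\max(n,d)}$. The two middle summands $N^n$ and $N^d$ are $A$ and $B$ in some order. So, up to that order and a sign, (\ref{equ:intro}) reads
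\[0\longrightarrow A\xrightarrow{\;\binom{1}{t}\;}A\oplus B\xrightarrow{\;(t,\;-1)\;}B\longrightarrow 0.\]
This is exact, and hence so is (\ref{equ:MV}).

Suppose now that $N$ lies in ${\rm Ker}\;\tau^*$, that is, $\tau^*N$ is projective. By Lemma \ref{lem:proj}(1), $\tau_\lambda^*\tau^*N$ is projective, hence injective in $\C_r$. So (\ref{equ:MV}) splits:
\[N\oplus\gamma^*N\simeq\tau_\lambda^*\tau^*N\oplus\sigma^*\sigma_\lambda^*N.\]
The object $\gamma^*N$ is also projective, by Lemma \ref{lem:proj}(2). Therefore $N\simeq\sigma^*\sigma_\lambda^*N$ in the stable category, which proves (R3).
\end{proof}

It remains to match our notation with that of \cite{Ch12}, where $\vec{z}$ is written $\vec{x}_3$. In \cite[Section 4]{Ch12}, three functors $i'$, $i'_\lambda$, $i'_\rho$ are defined on graded modules, and then induced on vector bundles. Written in terms of chains, their definitions are
\[(i'M)^n=M^{\max(n-d,0)},\qquad (i'_\lambda N)^m=N^{m+d},\qquad (i'_\rho N)^m=\begin{cases}N^0, & m=0,\\ N^{m+d}, & m>0,\end{cases}\]
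for $0\leq n<r$ and $0\leq m<r'$, with $z$ acting by transition maps.\footnote{In the arXiv version of \cite{Ch12}, the action of $z$ on $(i'_\rho N)^0$ is printed as $z^d$. The degrees force $z^{d+1}$.} The functors $i''$ and $i''_\lambda$ are defined in the same way, with $r''$ in place of $r'$.

\begin{prop}\label{prop:same}
The functors in Theorem \ref{thm:main} are those of \cite[Theorem 5.2]{Ch12}. That is, $\sigma^*=i'$, $\sigma_\lambda^*=i'_\lambda$, $\sigma_\rho^*=i'_\rho$, and
\[\tau^*=i''_\lambda\circ((1-r')\vec{z}\,),\qquad \tau_\lambda^*=(r'\vec{z}\,)\circ i''\circ(-\vec{z}\,),\qquad \tau_\rho^*=((r'-1)\vec{z}\,)\circ i''.\]
\end{prop}

\begin{proof}
The first three equalities restate the definitions. Put $e=r-r''=r'-1$. Then $i''$ and $i''_\lambda$ are the reindexings along the periodic maps given by $\sigma''(n)=\max(n-e,0)$ for $0\leq n<r$ and by $\sigma''_\lambda(m)=m+e$ for $0\leq m\leq d$. The shift $(s\vec{z}\,)$ is the reindexing along $n\mapsto n+s$. So the three composites are the reindexings along
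\[m\mapsto\sigma''_\lambda(m)-e,\qquad n\mapsto\sigma''(n+1+e)-1,\qquad n\mapsto\sigma''(n+e).\]
The first map is $\tau$. Next, $\sigma''(n+e)=n$ for $0\leq n\leq d$, while for $d<n\leq r$ periodicity gives $\sigma''(n+e)=\sigma''(n+e-r)+r''=d+1$. Thus $\sigma''(n+e)=\min(n,d+1)$ for $0\leq n\leq r$. It follows that the second map is $\tau_\lambda$ and the third is $\tau_\rho$.
\end{proof}

\begin{rem}
(1) Since $\gamma^*N$ is projective, (\ref{equ:MV}) induces the gluing triangle
\[\tau_\lambda^*\tau^*N\longrightarrow N\longrightarrow\sigma^*\sigma_\lambda^*N\longrightarrow(\tau_\lambda^*\tau^*N)[1]\]
of the recollement. So this triangle comes from a functorial distinguished exact sequence of vector bundles.

(2) The assumption of three weights enters only through the fact that $S_1$ is a polynomial ring, so that every object of $\C_1$ is free. The number of its variables plays no role in Sections 4 and 5. With $R=k[x_1,\dots,x_t]$ and $f=-(x_1^{p_1}+\cdots+x_t^{p_t})$, the same proof gives the corresponding recollement for graded Cohen--Macaulay modules over Brieskorn--Pham singularities; compare \cite{We}.
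\end{rem}

\end{document}
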